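\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cpol}{\mathfrak c^{\mathrm{pol}}}
\newcommand{\ccone}{\mathfrak c^{\mathrm{cone}}}
\DeclareMathOperator{\UC}{UC}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cone}{cone}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title{Unimodular covers from plane sectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bruns and Gubeladze proved that the multiples $cP$ of a lattice
$d$-polytope $P$ are covered by unimodular simplices once the integer
$c$ reaches a bound depending on $d$ alone. We give a short proof by a
single induction, each step of which subdivides just one
$2$-dimensional cone. It yields the bound $3d(d+1)$ for polytopes and
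the bound $3d$ for rational cones.
\end{abstract}

\maketitle

\section{Statement of results}\label{results}

Fix a lattice of rank $d$ in $\RR^d$; it is $\ZZ^d$ unless another one
is named. A \emph{lattice polytope} is the convex hull of finitely many
lattice points. A lattice $d$-simplex is \emph{unimodular} if the edge
vectors at one of its vertices form a basis of the lattice. We write
$\UC(P)$ for the set of points that lie in some unimodular $d$-simplex
contained in $P$. Let $\cpol_d$ be the least positive integer such that
$cP=\UC(cP)$ for every lattice $d$-polytope $P$ and every integer
$c\ge\cpol_d$.

That such a number exists is the main theorem of Bruns and Gubeladze
\cite[Theorem 1.1]{BG}, who obtained the estimate
\begin{equation}\label{old}
\cpol_d\le O(d^5)\Bigl(\frac32\Bigr)^{\lceil\sqrt{d-1}\,\rceil(d-1)}.
\end{equation}
The purpose of this note is a simple proof of their theorem, in the
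following stronger form.

\begin{theorem}\label{pol}
$\cpol_d\le 3d(d+1)$ for every $d\ge1$.
\end{theorem}

There is a companion result for cones. By $\cone(u_1,\dots,u_k)$ we
mean the set of linear combinations of the $u_i$ with coefficients in
$\RR_+=[0,\infty)$. A cone generated by a basis of the lattice is
\emph{unimodular}. For a pointed rational polyhedral $d$-cone $C$, let
$\Delta_C$ be the convex hull of $0$ and the primitive lattice vectors
on the extreme rays of $C$. Let $\ccone_d$ be the least positive integer
$c$ such that each such $C$ is the union of finitely many cones
generated by lattice bases contained in $c\Delta_C$.

\begin{theorem}\label{cones}
$\ccone_d\le 3d$ for every $d\ge1$.
\end{theorem}

Both theorems ask for short vectors. They become easy when one also
demands that the vectors be \emph{not too short}. An ordinary basis
cannot always meet this demand, so we allow one exception. Call a
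sequence $u_1,\dots,u_n$ a \emph{stretched basis} of a lattice $\Lambda$
if
$$
u_1,\ \dots,\ u_{n-1},\ u_n/m
$$
is a basis of $\Lambda$ for some integer $m\ge1$. The \emph{height} of
$x\in\RR_+^n$ is the sum $|x|=x_1+\dots+x_n$ of its coordinates, and
$$
\Delta_n=\conv(0,e_1,\dots,e_n)=\{x\in\RR_+^n:|x|\le1\}.
$$

\begin{proposition}\label{key}
Let $1\le n\le d$, let $\Lambda\subset\RR^n$ be a lattice containing
$\ZZ^n$, and let $x\in\RR_+^n$. Then $\Lambda$ has a stretched basis
$u_1,\dots,u_n\in\RR_+^n$ such that
$$
x\in\cone(u_1,\dots,u_n)\qquad\text{and}\qquad
d\le|u_i|\le 2d+n\quad\text{for all }i.
$$
\end{proposition}

The theorems are deduced from the proposition in Section \ref{passage},
and the proposition is proved in Sections \ref{plane} and
\ref{construction}. Two textbook facts are used without proof. First, a
polytope or a pointed polyhedral cone can be triangulated without new
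vertices or rays. Second, a lattice triangle whose only lattice points
are its vertices is unimodular with respect to the lattice in its plane.

\begin{remark}
(a) Polynomial bounds for $\cpol_d$ and $\ccone_d$ were first reached by
von Thaden \cite{vT}, who refined the method of \cite{BG}; see also
\cite[Section 3.C]{BGbook}. Recently Oertel and Wengiel \cite{OW} found
a much shorter argument, which gives $\cpol_d\le2d$ and
$\ccone_d\le2d-1$. Theirs is the work closest to ours. We do not improve
their bounds; our contribution is the proof.

(b) Several ingredients are borrowed. Working at the vertex with the
largest barycentric coordinate, projecting a cone along an extreme ray,
and lifting vectors so that the new coordinate lies in $[0,1)$ all go
back to \cite[Sections 3, 5, 6]{BG}. The pointwise induction for
lattices containing $\ZZ^n$, in which the largest coordinate is dropped,
is the setting of \cite[Lemma 3.1]{OW}. Both papers at some stage keep
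the long generators of a cone and subdivide a face containing the short
ones (\cite[Section 6, Steps 3, 4]{BG}, \cite[Lemma 4.1, Case 1]{OW}).
Lemma \ref{farey} is the classical geometric argument for neighboring
Farey fractions \cite[Chapter III]{HW}.

(c) The new point is to carry the lower bound $|u_i|\ge d$ through the
induction. The proof in \cite{OW} has two inductions, each with its own
minimality argument. In the first, the lifted cone may leave the
orthant, and it is brought back by repeated subdivision controlled by an
auxiliary region. The second passes to polytopes in two cases, one of
which uses the staircase triangulation. With the lower bound, the lifted
cone lies in the orthant and contains $x$ from the outset, and only one
$2$-dimensional face has to be corrected. The same bound makes the
passage to polytopes immediate. The corner covers and toric resolutions
of \cite{BG} are not needed either.

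(d) For $d\ge3$ the bound for cones in \cite[Theorem 1.3]{BG} exceeds
$3d$, and for $d=2$ Lemma \ref{farey} with $L=1$ gives the familiar
value $\ccone_2=1$. So that theorem is reproved along with \eqref{old}.
\end{remark}

\section{Passage to the orthant}\label{passage}

In this section we assume Proposition \ref{key}, and use it with $n=d$.

\begin{lemma}\label{inner}
With respect to any lattice $\Lambda\supset\ZZ^d$ in $\RR^d$ one has
$d\Delta_d\subset\UC(3d\Delta_d)$.
\end{lemma}

\begin{proof}
Given $x\in d\Delta_d$, write $x=\sum\lambda_iu_i$ with $\lambda_i\ge0$
and $u_1,\dots,u_d$ as in the proposition. Then
$d\sum\lambda_i\le|x|\le d$, and so
$$
x\in\conv(0,u_1,\dots,u_d)\subset3d\Delta_d.
$$
Let $u_d=mw$, where $u_1,\dots,u_{d-1},w$ is a basis of $\Lambda$. The
lattice points on the edge $[0,u_d]$ cut this simplex into the
unimodular simplices $\conv(u_1,\dots,u_{d-1},jw,(j+1)w)$, $0\le j<m$.
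\end{proof}

\begin{proof}[Proof of Theorem \ref{pol}]
After triangulating $P$ we may suppose that it is a lattice simplex
$\conv(v_0,\dots,v_d)$. Let $c\ge3d(d+1)$ be an integer and $x\in cP$.
Write $x=\sum x_iv_i$ with $x_i\ge0$ and $\sum x_i=c$, and number the
vertices so that $x_0\ge3d$. Translate $cP$ by the lattice vector
$-cv_0$ and take coordinates with respect to $v_1-v_0,\dots,v_d-v_0$.
Then the lattice becomes some $\Lambda\supset\ZZ^d$, the simplex $cP$
becomes $c\Delta_d$, and $|x|\le c-3d$.

Put $z=(\lfloor x_1\rfloor,\dots,\lfloor x_d\rfloor)\in\Lambda$. Then
$z+3d\Delta_d\subset c\Delta_d$, and Lemma \ref{inner} gives
\[
x\in z+d\Delta_d\subset\UC(z+3d\Delta_d)\subset\UC(c\Delta_d).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{cones}]
After triangulating $C$ without new rays we may suppose that it is
simplicial. In coordinates with respect to its primitive generators,
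$C=\RR_+^d$, $\Delta_C=\Delta_d$, and the lattice contains $\ZZ^d$. By
the proposition, every point of $C$ lies in the cone generated by a
basis $u_1,\dots,u_{d-1},u_d/m$ contained in $3d\Delta_d$. There are
only finitely many such bases.
\end{proof}

\section{Plane sectors}\label{plane}

In dimension $2$ the heights of a stretched basis can be prescribed up
to a factor $2$.

\begin{lemma}\label{farey}
Let $\Gamma\subset\RR^n$ be a lattice of rank $2$, and let
$p,q\in\Gamma\cap\RR_+^n$ be linearly independent vectors of height at
most $L$. For every $y\in\cone(p,q)$ there is a stretched basis
$a,b\in\RR_+^n$ of $\Gamma$ such that
$$
y\in\cone(a,b)\qquad\text{and}\qquad L/2<|a|,|b|\le L.
$$
\end{lemma}

\begin{proof}
The triangle $T=\{z\in\cone(p,q):|z|\le L\}$ contains finitely many
nonzero points of $\Gamma$, among them $p$ and $q$. The rays from $0$
through these points divide $\cone(p,q)$ into sectors. Choose a sector
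containing $y$, and let $a,w\in T$ be the primitive vectors of $\Gamma$
on its two sides, with $|a|\ge|w|$.

No point of $T\cap\Gamma$ is interior to the sector. Hence
$\conv(0,a,w)\subset T$ meets $\Gamma$ only in its vertices, and $a,w$
is a basis of $\Gamma$. For the same reason $a+w\notin T$, so that
$2|a|\ge|a+w|>L$. Finally, let $b$ be the largest integral multiple of
$w$ in $T$. Then $2b\notin T$, that is, $2|b|>L$.
\end{proof}

\section{The construction of stretched bases}\label{construction}

\begin{proof}[Proof of Proposition \ref{key}]
We keep $d$ fixed and use induction on $n$. For $n=1$ take $u_1=de_1$.
Let $n\ge2$, and permute the coordinates so that $x_n$ is the largest
coordinate of $x$.
\medskip

\noindent\textbf{Step 1.} Let $\pi:\RR^n\to\RR^{n-1}$ drop the last
coordinate. Since $\ZZ^n$ has finite index in $\Lambda$, the image
$\pi(\Lambda)$ is a lattice containing $\ZZ^{n-1}$. By induction it has
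a stretched basis $v_1,\dots,v_{n-1}\in\RR_+^{n-1}$ with
$$
\pi(x)=\sum_{i<n}\lambda_iv_i,\qquad\lambda_i\ge0,\qquad
d\le|v_i|\le2d+n-1.
$$
As $e_n\in\Lambda$, each $v_i$ has a preimage $u_i\in\Lambda$ with last
coordinate in $[0,1)$. Thus $u_i\in\RR_+^n$ and $d\le|u_i|\le2d+n$. The
last coordinate of $\sum_{i<n}\lambda_iu_i$ is at most
\begin{equation}\label{weight}
\sum_{i<n}\lambda_i\le\frac{|\pi(x)|}{d}\le x_n .
\end{equation}
Therefore
$$
x=\lambda_1u_1+\dots+\lambda_{n-2}u_{n-2}+y
\qquad\text{with}\quad y\in\cone(u_{n-1},e_n).
$$

\noindent\textbf{Step 2.} Let $\Gamma$ be the intersection of $\Lambda$
with the plane $\RR u_{n-1}+\RR e_n=\pi^{-1}(\RR v_{n-1})$. The map
$\pi$ identifies $\Lambda/\Gamma$ with
$\pi(\Lambda)/(\pi(\Lambda)\cap\RR v_{n-1})$, and the classes of
$v_1,\dots,v_{n-2}$ form a basis of the latter group. Hence
$$
\Lambda=\ZZ u_1\oplus\dots\oplus\ZZ u_{n-2}\oplus\Gamma .
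$$
Lemma \ref{farey}, with $p=u_{n-1}$, $q=e_n$ and $L=2d+n$, provides a
stretched basis $a,b\in\RR_+^n$ of $\Gamma$ with $y\in\cone(a,b)$ and
$d\le|a|,|b|\le2d+n$. Now $u_1,\dots,u_{n-2},a,b$ is a stretched basis
of $\Lambda$ with all the required properties.
\end{proof}

The proofs of Theorems \ref{pol} and \ref{cones} are now complete. The
following supplement shows what must be added to recover the bound
$\cpol_d\le2d$ of Oertel and Wengiel.

\begin{remark}
(a) Proposition \ref{key} also holds with the bounds $n\le|u_i|\le2n$.
Start with $u_1=e_1$, read $n-1$ for $d$ in \eqref{weight}, and take
$L=2n$ in Step 2. Undoing the stretching, we obtain a basis in
$2n\Delta_n$ whose cone contains $x$. As long as two of its members have
height less than $n$, replace one of them by their sum, chosen so that
$x$ stays in the cone. This process stops, because the sum of the
heights increases and $\Lambda\cap2n\Delta_n$ is finite. Then put a
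member of least height last and stretch it to its largest integral
multiple in $2n\Delta_n$. The proof of Lemma \ref{inner} now gives
$d\Delta_d\subset\UC(2d\Delta_d)$.

(b) The remaining points are reached by the argument of
\cite[Lemma 4.1, Case 2]{OW}, which we recall. It is an induction on
$d$, the case $d=1$ being clear. Let $c\ge2d$ and $x\in c\Delta_d$, with
the vertices numbered so that $x_0=c-|x|\ge x_d\ge\dots\ge x_1$. If
$x_d<1$, then $x\in d\Delta_d$ and (a) applies. Otherwise $|x|\le c-1$
and $|\pi(x)|\le c-2$, so $\pi(x)$ is a convex combination
$\sum\lambda_iv_i$ of the vertices $v_1,\dots,v_d$ of a simplex in
$(c-2)\Delta_{d-1}$ that is unimodular for $\pi(\Lambda)$.

Let $e$ be the primitive vector of $\Lambda$ on $\RR_+e_d$. Choose
preimages $u_i\in\Lambda\cap c\Delta_d$ of the $v_i$ such that
$x=\sum\lambda_iu_i+te$ with $t\ge0$ as small as possible. (The
preimages with last coordinate in $[0,1)$ give some $t\ge0$.) There is a
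$j$ with $\lambda_j>0$ and $|u_j|\le|x|\le c-1$. Then
$u_j+e\in c\Delta_d$, and minimality forces $t<\lambda_j$. Thus $x$ lies
in the unimodular simplex $\conv(u_1,\dots,u_d,u_j+e)\subset c\Delta_d$.
\end{remark}

\end{document}
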